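\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\weaklyto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of convergence of tamed Euler schemes]{A short proof of the convergence of tamed Euler schemes for stochastic evolution equations}
\author{Claude}
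\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gy\"ongy, Sabanis and \v{S}i\v{s}ka on an explicit tamed Euler--Galerkin scheme for monotone stochastic evolution equations with super-linear drift. The tamed drift is a convex combination of two untamed ones, so the taming factor can be carried through the monotonicity argument as a scalar weight. One inequality for a single time step supplies all the a priori bounds.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the explicit space-time approximation of the equation
\begin{equation}
\label{eq:see}
du(t) = \big[A_1u(t)+A_2u(t)\big]\,dt + Bu(t)\,dW(t),\quad t\in[0,T],\qquad u(0)=u_0,
\end{equation}
in which $A_1$ and $B$ have linear growth and $A_2$ may grow faster. For $A_2=0$, convergence of the explicit Euler--Galerkin scheme is due to Gy\"ongy and Millet~\cite{GM}. With super-linear drift the explicit Euler scheme can diverge even in one dimension, as Hutzenthaler, Jentzen and Kloeden~\cite{HJK1} showed. The remedy of taming the drift was introduced by the same authors~\cite{HJK2} and developed by Sabanis~\cite{Sab}.

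Gy\"ongy, Sabanis and \v{S}i\v{s}ka~\cite{GSS} proved that a tamed scheme for~\eqref{eq:see} converges in the variational setting. Rates for other schemes, applied to semilinear equations, were later obtained by Jentzen and Pu\v{s}nik~\cite{JP}, Liu and Shen~\cite{LS} and Liu~\cite{Liu}, among others. We know of no second proof of the theorem of~\cite{GSS} in its generality.

The difficulty is that taming destroys monotonicity. In~\cite{GSS} this is overcome by showing that the tamed and untamed drifts are close in norm along the scheme. That step rests on uniform integrability, obtained from higher moments of the supremum of the scheme and of its time-integrated energy. Those moments in turn require a continuous interpolation of the scheme and estimates of its distance from the piecewise constant one.

We dispense with this whole chain by means of two observations. First, if $\theta\in(0,1]$ is the taming factor, then
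\[
A_1+\theta A_2=\theta(A_1+A_2)+(1-\theta)A_1 .
\]
We apply monotonicity to the first summand and coercivity to the second. Afterwards $\theta$ is merely a bounded weight tending to $1$ in measure, and such a weight does not affect weak limits. No estimate of the taming error in norm is needed. Secondly, it then suffices to bound the scheme in the very spaces in which it is to converge weakly. This follows from a one-step inequality for $(1+|u|^2)^{p/2}$ on the time grid. As a by-product, the hypotheses of~\cite{GSS} on the interpolation exponent and on the initial value are weakened.

The remaining ingredients are known. We use the monotonicity method of Minty~\cite{Minty} in the stochastic form of Pardoux~\cite{Pardoux} and of Krylov and Rozovskii~\cite{KR}, with the energy computed on the grid as in~\cite{GM}. One-step Lyapunov inequalities for tamed schemes appear in Hutzenthaler and Jentzen~\cite{HJ} and in Szpruch and Zhang~\cite{SZ}. Bounding the energy with a power of the Hilbert norm as a weight is familiar from Liu and R\"ockner~\cite{LR}. Beyond textbook facts we quote only It\^o's formula for the square of the norm, on which~\cite{GSS} also relies.

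Section~\ref{sec:main} states the assumptions, the scheme and the theorem. Section~\ref{sec:apriori} gives the a priori bounds, and Section~\ref{sec:conv} completes the proof. Section~\ref{sec:ex}, which the proof does not use, treats examples outside the scope of~\cite{GSS}.

\section{Main results}
\label{sec:main}

Fix $T,K,\mu>0$ and $p\in[2,\infty)$, and put $p^*=p/(p-1)$. We work on a probability space $(\Omega,\F,\P)$ with a filtration $(\F_t)_{t\in[0,T]}$ whose initial $\sigma$-algebra contains the null sets. It carries a cylindrical $(\F_t)$-Wiener process $W$ on a separable Hilbert space $U$ with orthonormal basis $(\chi_j)$.

The Banach spaces $V_1$ and $V_2$ are separable, reflexive, and continuously and densely embedded in a Hilbert space $H$ with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. The space $V=V_1\cap V_2$, normed by $\|\cdot\|_{V_1}+\|\cdot\|_{V_2}$, is separable and dense in each $V_i$. Identifying $H$ with its dual, we have $H\subset V_i^*\subset V^*$ and $\|f\|_{V^*}\le\|f\|_{V_i^*}$. All dualities are written $\langle\cdot,\cdot\rangle$, and $\HS$ is the space of Hilbert--Schmidt operators from $U$ to $H$. The progressively measurable elements of $L^r((0,T)\times\Omega;Z)$ form the space $\cL^r(Z)$, and we put
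\[
\cV=\cL^2(V_1)\cap\cL^p(V_2).
\]
The abbreviation ``a.e.'' refers to $dt\times\P$.

The operators $A_i:V_i\times\Omega\to V_i^*$ and $B:V\times\Omega\to\HS$ are measurable for the product of the Borel $\sigma$-algebra and $\F_0$. (Joint measurability is tacit in~\cite{GSS}, where it is needed to make the scheme a stochastic process.) We write $A=A_1+A_2$.

\begin{assumption}
\label{ass:op}
The following hold for all $v,w,z\in V$.

\emph{Monotonicity:}
\[
2\langle Av-Aw,v-w\rangle+\|Bv-Bw\|_\HS^2\le K|v-w|^2 .
\]

\emph{Coercivity:}
\[
2\langle A_1v,v\rangle\le-\mu\|v\|_{V_1}^2+K(1+|v|^2),\qquad 2\langle A_2v,v\rangle\le K(1+|v|^2).
\]

\emph{Growth:}
\begin{gather*}
\|A_1v\|_{V_1^*}^2\le K(1+\|v\|_{V_1}^2),\qquad \|A_2v\|_{V_2^*}^{p^*}\le K(1+\|v\|_{V_2}^p),\\
\|Bv\|_\HS^2\le K(1+|v|^2).
\end{gather*}

\emph{Hemicontinuity:} $\langle A(v+\epsilon w),z\rangle\to\langle Av,z\rangle$ as $\epsilon\to0$.
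\end{assumption}

In~\cite{GSS} one has $B=B_1+B_2$, and $\|B_iv\|_\HS^2$ is added to the left of the coercivity condition for $A_i$. Omitting these terms only weakens the assumption.

\begin{definition}[Solution]
Let $u_0$ be $H$-valued and $\F_0$-measurable. A solution of~\eqref{eq:see} is a continuous adapted $H$-valued process $u$ that belongs to $\cV$ and satisfies, for each $t\in[0,T]$ and $v\in V$, almost surely
\[
(u(t),v)=(u_0,v)+\int_0^t\langle Au,v\rangle\,ds+\int_0^t(v,Bu\,dW).
\]
\end{definition}

\begin{theorem}[Uniqueness]
\label{thm:uniq}
Under the Monotonicity and Growth conditions, \eqref{eq:see} has at most one solution.
\end{theorem}

We turn to the scheme, which is that of~\cite{GSS}.

\begin{assumption}
\label{ass:proj}
The finite-dimensional subspaces $H_1\subset H_2\subset\cdots$ of $V$ have union dense in $V$. The maps $\Pi_m:V^*\to H_m$ and the constants $\mathfrak c(m)$ satisfy
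\[
(\Pi_mf,v)=\langle f,v\rangle,\qquad |\Pi_mf|^2\le\mathfrak c(m)\|f\|_{V^*}^2\qquad\text{for } f\in V^*,\ v\in H_m .
\]
\end{assumption}

The first identity follows from the conditions in~\cite{GSS} that $\Pi_m$ is symmetric and fixes $H_m$. It shows that $\Pi_m$ is linear and restricts to the orthogonal projection on $H$.

Let $n_\ell,m_\ell,k_\ell\to\infty$ be positive integers and put $\delta_\ell=\mathfrak c(m_\ell)/n_\ell$. We abbreviate $\Pi=\Pi_{m_\ell}$, $\tau=T/n_\ell$ and $t_i=i\tau$, and write $\kappa_\ell(t)$ for the largest grid point not exceeding $t$. Let $P_\ell$ be the orthogonal projection of $U$ onto the span of $\chi_1,\dots,\chi_{k_\ell}$, and let $W_\ell=P_\ell W$. The taming factor and the tamed drift are
\[
\theta_\ell(v)=\frac1{1+n_\ell^{-1/2}|\Pi A_2v|},\qquad F_\ell v=A_1v+\theta_\ell(v)A_2v .
\]
Starting from an $\F_0$-measurable $H_{m_\ell}$-valued $u_\ell(0)$, set
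\begin{equation}
\label{eq:scheme}
u_\ell(t_{i+1})=u_\ell(t_i)+\tau\,\Pi F_\ell u_\ell(t_i)+\Pi Bu_\ell(t_i)\big(W_\ell(t_{i+1})-W_\ell(t_i)\big).
\end{equation}
Finally, let $\bar u_\ell(t)=u_\ell(\kappa_\ell(t))$ and $\bar\theta_\ell=\theta_\ell(\bar u_\ell)$. In particular $\bar u_\ell(T)=u_\ell(T)$.

All we need to know about the taming factor is that $0<\theta_\ell\le1$ and
\begin{equation}
\label{eq:theta}
n_\ell^{-1/2}\,\theta_\ell(v)|\Pi A_2v|=1-\theta_\ell(v).
\end{equation}

\begin{assumption}
\label{ass:int}
For some $\Lambda>0$ and $\lambda\in[0,2/p]$ one has $\|v\|_{V_2}\le\Lambda\|v\|_{V_1}^\lambda|v|^{1-\lambda}$ on $V$.
\end{assumption}

Below, $c$ stands for constants that depend only on $T,K,\mu,p,\Lambda,\lambda$ and the norms of the embeddings. Since $|v|\le c\|v\|_{V_1}$ and $\lambda p\le2$, Assumption~\ref{ass:int} gives
\begin{equation}
\label{eq:int}
\|v\|_{V_2}^p\le c\|v\|_{V_1}^2|v|^{p-2},\qquad v\in V.
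\end{equation}

\begin{theorem}
\label{thm:main}
Suppose that Assumptions~\ref{ass:op}, \ref{ass:proj} and~\ref{ass:int} hold, that $u_\ell(0)\to u_0$ in $L^p(\Omega;H)$, and that $\delta_\ell\to0$. Then~\eqref{eq:see} has exactly one solution $u$. Moreover $\bar u_\ell\weaklyto u$ in both $\cL^2(V_1)$ and $\cL^p(V_2)$, and $\bar u_\ell(t)\to u(t)$ in $L^2(\Omega;H)$ for every $t\in[0,T]$.
\end{theorem}

This contains the main theorem of~\cite{GSS}. There the strong convergence is stated for $t=T$, the exponent satisfies $\lambda<2/p$, and the initial values converge in $L^{q_0}(\Omega;H)$ with $q_0=\max\{4,2(1-\lambda)p(1+\eta)\}$ for some $\eta>0$. As $(1-\lambda)p>p-2$, we have $q_0\ge\max\{4,2p-4\}\ge p$.

\section{A priori estimates}
\label{sec:apriori}

In this section and the next the hypotheses of Theorem~\ref{thm:main} are in force, except in the proof of Theorem~\ref{thm:uniq}. After discarding finitely many $\ell$ we may assume that $4KT\delta_\ell\le\mu$. We begin with the deterministic part of a time step. Put
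\[
r_\ell(v)=2KT\delta_\ell(1+\|v\|_{V_1}^2)+2T(1-\theta_\ell(v))^2 .
\]

\begin{lemma}
\label{lem:step}
If $v\in H_{m_\ell}$ and $z=v+\tau\Pi F_\ell v$, then
\begin{align}
|z|^2&\le|v|^2+\tau\big[2\langle F_\ell v,v\rangle+r_\ell(v)\big],\label{eq:step1}\\
1+|z|^2&\le(1+c\tau)(1+|v|^2)-\tfrac\mu2\tau\|v\|_{V_1}^2 .\label{eq:step2}
\end{align}
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:proj}, the growth of $A_1$ and~\eqref{eq:theta},
\[
\tau|\Pi F_\ell v|^2\le2\tau|\Pi A_1v|^2+2\tau\theta_\ell(v)^2|\Pi A_2v|^2\le r_\ell(v).
\]
Expanding $|z|^2$ gives~\eqref{eq:step1}. For~\eqref{eq:step2}, note that $r_\ell(v)\le\frac\mu2\|v\|_{V_1}^2+c$, while Coercivity gives $2\langle F_\ell v,v\rangle\le-\mu\|v\|_{V_1}^2+2K(1+|v|^2)$.
\end{proof}

\begin{theorem}[A priori estimate]
\label{thm:apriori}
We have
\[
\sup_{t\le T}\E|\bar u_\ell(t)|^p+\E\int_0^T\big(\|\bar u_\ell\|_{V_1}^2+\|\bar u_\ell\|_{V_2}^p\big)\,ds\le c\big(1+\E|u_\ell(0)|^p\big).
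\]
\end{theorem}

\begin{proof}
Let $q=p/2\ge1$ and $\Phi(x)=(1+|x|^2)^q$. Fix $i$, put $v=u_\ell(t_i)$ and $Y=1+|v|^2$, and write~\eqref{eq:scheme} as $u_\ell(t_{i+1})=z+\xi$ with $z$ as in Lemma~\ref{lem:step}. Let $\E_i$ denote expectation given $\F_{t_i}$. Conditionally on $\F_{t_i}$, the vector $z$ is constant and $\xi$ is centred Gaussian, with
\begin{equation}
\label{eq:xi}
\E_i|\xi|^2\le\tau\|Bv\|_\HS^2\le K\tau Y .
\end{equation}
Gaussian moments are comparable independently of the dimension, so $\E_i|\xi|^p\le c(\tau Y)^q\le c\tau Y^q$. Since $\|\Phi''(x)\|\le p(p-1)(1+|x|^2)^{q-1}$, Taylor's formula gives
\[
\Phi(z+\xi)\le\Phi(z)+\Phi'(z)\xi+c(1+|z|^2)^{q-1}|\xi|^2+c|\xi|^p .
\]
By~\eqref{eq:step2} we have $1+|z|^2\le(1+c\tau)Y$, and hence $\E_i\Phi(z+\xi)\le\Phi(z)+c\tau Y^q$. By~\eqref{eq:step2} again,
\[
\Phi(z)\le\big((1+c\tau)Y\big)^{q-1}(1+|z|^2)\le(1+c\tau)^qY^q-\tfrac\mu2\tau Y^{q-1}\|v\|_{V_1}^2 .
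\]
Together these give
\[
\E_i\Phi(u_\ell(t_{i+1}))+\tfrac\mu2\tau Y^{q-1}\|v\|_{V_1}^2\le(1+c\tau)\Phi(u_\ell(t_i)).
\]
Taking expectations and iterating, we get $\E\Phi(u_\ell(t_i))\le e^{cT}\E\Phi(u_\ell(0))$. Summing over $i$ then yields
\[
\E\int_0^T(1+|\bar u_\ell|^2)^{q-1}\|\bar u_\ell\|_{V_1}^2\,ds\le c\,\E\Phi(u_\ell(0)).
\]
The integrand dominates $\|\bar u_\ell\|_{V_1}^2$ and, by~\eqref{eq:int}, also $c^{-1}\|\bar u_\ell\|_{V_2}^p$.
\end{proof}

\begin{corollary}
\label{cor:bounds}
The sequences $A_1\bar u_\ell$, $A_2\bar u_\ell$ and $B\bar u_\ell$ are bounded in $\cL^2(V_1^*)$, $\cL^{p^*}(V_2^*)$ and $\cL^2(\HS)$ respectively, and
\begin{equation}
\label{eq:small}
\E\int_0^T\big[(1-\bar\theta_\ell)+r_\ell(\bar u_\ell)\big]\,ds\to0 .
\end{equation}
\end{corollary}

\begin{proof}
The bounds follow from Growth and Theorem~\ref{thm:apriori}. By~\eqref{eq:theta} and Assumption~\ref{ass:proj},
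\[
(1-\bar\theta_\ell)^2\le1-\bar\theta_\ell\le\delta_\ell^{1/2}\|\bar\theta_\ell A_2\bar u_\ell\|_{V_2^*}.
\]
Since $\delta_\ell\to0$, this implies~\eqref{eq:small}.
\end{proof}

\section{Convergence}
\label{sec:conv}

The taming factor, the rounding of time to the grid and the discrete discount factor will all be handled by one remark.

\begin{lemma}
\label{lem:weights}
Let $Z$ be separable and reflexive, let $1<r<\infty$, and let $y_\ell\weaklyto y$ in $\cL^r(Z)$. If $\gamma_\ell$ are progressively measurable, $0\le\gamma_\ell\le1$ and $\gamma_\ell\to\gamma$ in $dt\times\P$-measure, then $\gamma_\ell y_\ell\weaklyto\gamma y$ in $\cL^r(Z)$.
\end{lemma}

\begin{proof}
For $\varphi$ in the dual space $\cL^{r/(r-1)}(Z^*)$, dominated convergence gives $\gamma_\ell\varphi\to\gamma\varphi$ in norm. Pair this with $y_\ell$.
\end{proof}

On triples $(v,f,g)\in V\times V^*\times\HS$ consider the quadratic form
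\[
Q(v,f,g)=2\langle f,v\rangle+\|g\|_\HS^2-2K|v|^2
\]
and its symmetric bilinear form
\[
Q\big((v,f,g);(v',f',g')\big)=\langle f,v'\rangle+\langle f',v\rangle+(g,g')_\HS-2K(v,v').
\]
With $\Gamma v=(v,Av,Bv)$, Monotonicity implies
\begin{equation}
\label{eq:mon}
Q(\Gamma v-\Gamma w)\le0,\qquad v,w\in V.
\end{equation}
Let $\cX=\cV\times\big(\cL^2(V_1^*)+\cL^{p^*}(V_2^*)\big)\times\cL^2(\HS)$. By H\"older's inequality $Q(X;X')$ is integrable over $(0,T)\times\Omega$ for $X,X'\in\cX$. By Growth, $\Gamma w\in\cX$ for $w\in\cV$.

The next lemma is It\^o's formula for the square of the norm, due to Pardoux~\cite{Pardoux}. We quote it from Gy\"ongy and \v{S}i\v{s}ka~\cite{GS}.

\begin{lemma}
\label{lem:ito}
Let $u_0\in L^2(\Omega;H)$ be $\F_0$-measurable and let $X=(u,a,b)\in\cX$. Suppose that for each $v\in V$
\begin{equation}
\label{eq:limit}
(u(t),v)=(u_0,v)+\int_0^t\langle a,v\rangle\,ds+\int_0^t(v,b\,dW)
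\end{equation}
holds a.e. Then $u$ agrees a.e.\ with a continuous adapted $H$-valued process, again denoted by $u$, which almost surely satisfies~\eqref{eq:limit} for all $t$. Moreover, for every $t$ we have $\E|u(t)|^2<\infty$ and
\begin{equation}
\label{eq:energy}
e^{-2Kt}\E|u(t)|^2=\E|u_0|^2+\E\int_0^te^{-2Ks}Q(X)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Theorem~2.1 of~\cite{GS}, with the increasing process $t\wedge T$ and the martingale $u_0+\int_0^{t\wedge T}b\,dW$, provides this version of $u$ and the identity
\[
|u(t)|^2=|u_0|^2+\int_0^t\big(2\langle a,u\rangle+\|b\|_\HS^2\big)\,ds+M(t),\qquad M(t)=2\int_0^t(u,b\,dW).
\]
(The version is c\`adl\`ag there, and~\eqref{eq:limit} excludes jumps. As it is continuous and starts at $u_0$, passing to the right-continuous filtration used in~\cite{GS} does not affect its adaptedness.) For a stopping time $\sigma\le T$, the inequalities of Davis and Young give
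\[
\E\sup_{t\le\sigma}|M(t)|\le\tfrac12\E\sup_{t\le\sigma}|u(t)|^2+c\,\E\int_0^T\|b\|_\HS^2\,ds .
\]
Taking for $\sigma$ the exit times of $u$ from balls, we get $\E\sup_{t\le T}|u(t)|^2<\infty$, and then $M$ is a martingale. Take expectations and use the product rule.
\end{proof}

We next find the equation satisfied by the weak limits.

\begin{lemma}
\label{lem:limit}
Every subsequence of the indices $\ell$ has a further subsequence along which
\begin{equation}
\label{eq:weak}
\begin{gathered}
\bar u_\ell\weaklyto u\ \text{ in }\cL^2(V_1)\text{ and }\cL^p(V_2),\qquad B\bar u_\ell\weaklyto b\ \text{ in }\cL^2(\HS),\\
A_1\bar u_\ell\weaklyto a_1\ \text{ in }\cL^2(V_1^*),\qquad A_2\bar u_\ell\weaklyto a_2\ \text{ in }\cL^{p^*}(V_2^*).
\end{gathered}
\end{equation}
The triple $X=(u,a,b)$ with $a=a_1+a_2$ satisfies the hypotheses of Lemma~\ref{lem:ito}. For the continuous version of $u$, we have $\bar u_\ell(t)\weaklyto u(t)$ in $L^2(\Omega;H)$ for every $t$.
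\end{lemma}

\begin{proof}
The limits exist by Section~\ref{sec:apriori} and reflexivity. The two limits of $\bar u_\ell$ coincide because both spaces embed in $\cL^2(H)$. Also $B\bar u_\ell P_\ell\weaklyto b$, since $gP_\ell\to g$ in norm for every $g\in\cL^2(\HS)$.

Fix $t$ and $v\in\bigcup_mH_m$. For large $\ell$, summing~\eqref{eq:scheme} gives
\[
(\bar u_\ell(t),v)=(u_\ell(0),v)+\int_0^{\kappa_\ell(t)}\!\langle A_1\bar u_\ell+\bar\theta_\ell A_2\bar u_\ell,v\rangle\,ds+\int_0^{\kappa_\ell(t)}\!(v,B\bar u_\ell P_\ell\,dW).
\]
By~\eqref{eq:small}, Lemma~\ref{lem:weights} applies with the weights $\mathbf 1_{[0,\kappa_\ell(t))}$ and $\bar\theta_\ell\mathbf 1_{[0,\kappa_\ell(t))}$, both of which tend to $\mathbf 1_{[0,t)}$. Lebesgue and It\^o integration over $[0,T]$ are bounded linear maps into $L^1(\Omega)$, so they preserve weak convergence. Hence $(\bar u_\ell(t),v)\weaklyto y_v(t)$ in $L^1(\Omega)$, where $y_v(t)$ is the right-hand side of~\eqref{eq:limit}.

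Since $\sup_{\ell,t}\E|\bar u_\ell(t)|^2<\infty$, dominated convergence in $t$ now gives $(\bar u_\ell,v)\weaklyto y_v$ in $L^1((0,T)\times\Omega)$. Thus $(u,v)=y_v$ a.e., and by density this holds for each $v\in V$. For the continuous version, $(u(t),v)=y_v(t)$ for all $t$. The last claim follows because $\bar u_\ell(t)$ is bounded in $L^2(\Omega;H)$ and $\bigcup_mH_m$ is dense in $H$.
\end{proof}

The following pointwise inequality replaces monotonicity for the tamed drift. It is the key to the proof.

\begin{lemma}
\label{lem:key}
For all $v,w\in V$, with $\theta=\theta_\ell(v)$,
\[
Q(v,F_\ell v,Bv)\le\theta\big[2Q(\Gamma v;\Gamma w)-Q(\Gamma w)\big]+2K(1-\theta).
\]
\end{lemma}

\begin{proof}
We have $F_\ell v=\theta Av+(1-\theta)A_1v$, and $Q(v,f,g)$ is affine in $f$. Therefore
\[
Q(v,F_\ell v,Bv)=\theta\,Q(\Gamma v)+(1-\theta)\,Q(v,A_1v,Bv).
\]
Expanding~\eqref{eq:mon} gives $Q(\Gamma v)\le2Q(\Gamma v;\Gamma w)-Q(\Gamma w)$. The coercivity of $A_1$ and the growth of $B$ give $Q(v,A_1v,Bv)\le2K(1+|v|^2)-2K|v|^2=2K$.
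\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
If $u$ and $u'$ are solutions, apply Lemma~\ref{lem:ito} to $\Gamma u-\Gamma u'$ with initial value zero. By~\eqref{eq:mon} we get $\E|u(t)-u'(t)|^2=0$ for all $t$, and the paths are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work along a subsequence given by Lemma~\ref{lem:limit}, and fix $t\in[0,T]$ and $w\in\cV$. With $v=u_\ell(t_i)$, and $z$ and $\xi$ as in the proof of Theorem~\ref{thm:apriori}, inequalities~\eqref{eq:step1} and~\eqref{eq:xi} give
\[
\E|u_\ell(t_{i+1})|^2=\E|z|^2+\E|\xi|^2\le(1+2K\tau)\E|v|^2+\tau\E\big[Q(v,F_\ell v,Bv)+r_\ell(v)\big].
\]
Multiply by $(1+2K\tau)^{-i-1}$, sum over $t_i<\kappa_\ell(t)$, and apply Lemma~\ref{lem:key} inside the resulting time integral. We obtain
\begin{equation}
\label{eq:discrete}
\begin{split}
(1+2K\tau)^{-\kappa_\ell(t)/\tau}\,\E|\bar u_\ell(t)|^2\le{}&\E|u_\ell(0)|^2+\E\int_0^T\big[2K(1-\bar\theta_\ell)+r_\ell(\bar u_\ell)\big]\,ds\\
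&+\E\int_0^T\gamma_\ell\bar\theta_\ell\big[2Q(\Gamma\bar u_\ell;\Gamma w)-Q(\Gamma w)\big]\,ds,
\end{split}
\end{equation}
where
\[
\gamma_\ell(s)=(1+2K\tau)^{-1-\kappa_\ell(s)/\tau}\,\mathbf 1_{\{s<\kappa_\ell(t)\}}\in[0,1].
\]
By~\eqref{eq:small}, the first integral in~\eqref{eq:discrete} tends to zero and $\gamma_\ell\bar\theta_\ell\to e^{-2Ks}\mathbf 1_{\{s<t\}}$ in measure. Each term of $Q(\Gamma\bar u_\ell;\Gamma w)$ pairs one of the sequences in~\eqref{eq:weak} with a fixed element of the dual space. So Lemma~\ref{lem:weights} gives
\[
e^{-2Kt}\limsup_\ell\E|\bar u_\ell(t)|^2\le\E|u_0|^2+\E\int_0^te^{-2Ks}\big[2Q(X;\Gamma w)-Q(\Gamma w)\big]\,ds .
\]
Subtract~\eqref{eq:energy} and use $\bar u_\ell(t)\weaklyto u(t)$ to arrive at
\begin{equation}
\label{eq:final}
e^{-2Kt}\limsup_\ell\E|\bar u_\ell(t)-u(t)|^2+\E\int_0^te^{-2Ks}Q(X-\Gamma w)\,ds\le0 .
\end{equation}

First take $w=u$. Then $Q(X-\Gamma w)=\|b-Bu\|_\HS^2$, so both terms in~\eqref{eq:final} vanish. Hence $\bar u_\ell(t)\to u(t)$ in $L^2(\Omega;H)$ for every $t$, and $b=Bu$ a.e.

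Next take $t=T$ and $w=u-\epsilon\zeta v$, where $\epsilon\in(0,1)$, $v\in V$ and $\zeta=\operatorname{sign}\langle a-Au,v\rangle$. Dropping the non-negative terms in~\eqref{eq:final} and dividing by $2\epsilon$, we get
\[
\E\int_0^Te^{-2Ks}\zeta\,\langle a-A(u-\epsilon\zeta v),v\rangle\,ds\le\epsilon KT|v|^2 .
\]
Let $\epsilon\to0$, using Hemicontinuity and dominated convergence, which Growth permits. We find that $\langle a-Au,v\rangle=0$ a.e. By~\eqref{eq:limit}, $u$ is a solution of~\eqref{eq:see}.

By Theorem~\ref{thm:uniq}, $u$ does not depend on the subsequence. Every subsequence therefore has a further subsequence converging to this $u$ in the asserted senses, and so the full sequence converges.
\end{proof}

\section{Examples}
\label{sec:ex}

Theorem~\ref{thm:main} applies whenever the theorem of~\cite{GSS} does. To see what is gained, take a real Wiener process $W$, a bounded Lipschitz domain $D\subset\R^d$, and the Ginzburg--Landau equation
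\begin{equation}
\label{eq:GL}
du=\big(\Delta u-|u|^{p-2}u\big)\,dt+u\,dW
\end{equation}
with zero boundary values. Here $H=L^2(D)$, $V_1=H_0^1(D)$ and $V_2=L^p(D)$. The Gagliardo--Nirenberg inequality gives Assumption~\ref{ass:int}, with $\lambda=d(\frac12-\frac1p)$, as long as $p\le2+4/d$. The case of equality, which includes the cubic nonlinearity in the plane, is excluded in~\cite{GSS}.

For larger $p$ one can use the coercivity of $A_2$ instead. It is noted in~\cite{GSS} that taming does not preserve this coercivity. It does survive with the weight $\bar\theta_\ell$, and that is all Section~\ref{sec:conv} requires.

\begin{proposition}
\label{prop:coercive}
In Theorem~\ref{thm:main}, replace Assumption~\ref{ass:int} by
\[
2\langle A_2v,v\rangle\le-\mu\|v\|_{V_2}^p+K(1+|v|^2),\qquad v\in V,
\]
and assume only that $u_\ell(0)\to u_0$ in $L^2(\Omega;H)$. Then the conclusions hold, except that the sequence converging weakly to $u$ in $\cL^p(V_2)$ is $\bar\theta_\ell\bar u_\ell$.
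\end{proposition}

\begin{proof}
The right-hand side of~\eqref{eq:step2} gains the term $-\mu\tau\theta_\ell(v)\|v\|_{V_2}^p$. Adding~\eqref{eq:xi}, iterating and summing over $i$, we get
\[
\sup_{t\le T}\E|\bar u_\ell(t)|^2+\E\int_0^T\big(\|\bar u_\ell\|_{V_1}^2+\bar\theta_\ell\|\bar u_\ell\|_{V_2}^p\big)\,ds\le c\big(1+\E|u_\ell(0)|^2\big).
\]
As $\bar\theta_\ell\le1$, the sequence $\bar\theta_\ell\bar u_\ell$ is bounded in $\cL^p(V_2)$ and $\bar\theta_\ell A_2\bar u_\ell$ is bounded in $\cL^{p^*}(V_2^*)$. The proof of~\eqref{eq:small} is therefore still valid. In~\eqref{eq:weak}, use these two sequences in those two spaces. The limit of the first is $u$, because $\bar\theta_\ell\bar u_\ell\weaklyto u$ in $\cL^2(V_1)$ by Lemma~\ref{lem:weights}. The rest of Section~\ref{sec:conv} is unchanged. Indeed, in the proof of Lemma~\ref{lem:limit} and in~\eqref{eq:discrete}, every pairing of $V_2^*$ with $V_2$ already carries the factor $\bar\theta_\ell$, and only second moments of $\bar u_\ell(t)$ are used.
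\end{proof}

Thus the scheme converges for~\eqref{eq:GL} in every dimension and for every $p\ge2$, under the same condition $\mathfrak c(m_\ell)/n_\ell\to0$.

\end{document}
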